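\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{On $n$-ary quasigroups with the maximum number of transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-ary quasigroup of order $q$ is an $n$-ary operation on a $q$-element set that is bijective in each argument. A transversal is a set of $q$ points of its graph no two of which agree in any coordinate. Let $n\ge 60000$ and let $q$ be any order such that $n$ is odd or $q\not\equiv2\pmod4$. We prove that the largest number of transversals is attained only by isotopes of iterated abelian groups. This number is $q!^{\,n}/q^{q-1}$, with relative error at most $2q^{2-n/48}$. The same groups maximize the permanent among all polystochastic matrices. The proof shows that a quasigroup with nearly the maximum number of transversals is nearly reducible with respect to every pair of variables. For even $n$ and $q\equiv2\pmod4$ we obtain only an upper bound.
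\end{abstract}

\section{Introduction}

Let $\Sigma$ be a set of $q$ elements. An operation $Q:\Sigma^n\to\Sigma$ is an \emph{$n$-ary quasigroup}, or \emph{$n$-quasigroup}, of \emph{order} $q$ if it is a bijection in each argument when the others are fixed \cite{Bel}. Its value table is a Latin hypercube. We mostly work with its \emph{graph}
\[
\{(x_0,\ldots,x_n): x_0=Q(x_1,\ldots,x_n)\},
\]
in which all coordinates play the same role. Fixing some coordinates gives a \emph{retract} of $Q$. Permuting $\Sigma$ independently in each coordinate gives an \emph{isotope}. The quasigroup is \emph{$A$-reducible} if its graph is defined by an equation $Q'=Q''$, where $Q'$ and $Q''$ are quasigroups in the variables indexed by $A$ and by its complement. It is \emph{reducible} if this holds for some $A$ with $2\le|A|\le n-1$. The \emph{iterated abelian group} $x_1+\cdots+x_n$ is $A$-reducible for all such $A$. A \emph{transversal} of $Q$ is a set of $q$ points of its graph no two of which agree in any coordinate. We denote the number of transversals by $T(Q)$.

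Krotov \cite{Kro} showed that reducibility cannot always be read from the retracts: there are irreducible $n$-quasigroups whose $(n-1)$-ary retracts are all reducible. The study of such examples and of reducibility tests \cite{KP11} went together with the description of all $n$-quasigroups of order $4$ by Krotov and Potapov \cite{KP09}. Taranenko \cite{T18} applied that description to transversals. No comparable description is known for larger orders, so extremal questions about $T(Q)$ need another approach.

For fixed $n$ and growing $q$, Taranenko \cite{T15} proved
\[
T(Q)\le\big((1+o(1))\,q^{n-1}/e^n\big)^q.
\]
Glebov and Luria \cite{GL} gave another proof and showed that the bound is attained in this form. These results determine the maximum up to a factor $e^{o(q)}$ and do not identify the extremal quasigroups. Asymptotic formulas for $T(Q)$ are known in special classes: abelian groups \cite{EMM19,Eb}, quasirandom Latin squares \cite{EMM23}, and iterates of a fixed binary quasigroup \cite{T21}.

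In this paper we find the structure of the extremal quasigroups once the arity exceeds an absolute constant, which does not depend on the order.
\begin{itemize}
\item If $n\ge60000$, and $n$ is odd or $q\not\equiv2\pmod4$, then every $n$-quasigroup of order $q$ with the maximum number of transversals is isotopic to an iterated abelian group.
\end{itemize}
Thus one numerical invariant forces complete reducibility, with no hypothesis on the retracts. The constant is not optimized. When there are several abelian groups of order $q$, we do not decide in general which is best. We also do not settle the opposite problem, Wanless's conjecture \cite{W} that $T(Q)>0$ whenever $n$ or $q$ is odd; see \cite{T18,PPV} for the orders $4$ and $5$.

In Section~\ref{s:q} we express $T(Q)$ through a functional $\Lambda$ on stochastic functions and deduce the main theorem from three properties of $\Lambda$. These are proved in Section~\ref{s:L}. In Section~\ref{s:p} we restate the result for multidimensional permanents.

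\section{$n$-Quasigroups and stochastic functions}\label{s:q}

All $n$-quasigroups of a given order $q\le3$ are isotopic, so we assume $q\ge4$. Put
\[
N=n+1,\qquad [q]=\{1,\ldots,q\},\qquad \gamma=2q^{2-N/48}.
\]
Expectations and norms on $\Sigma^m$ refer to the uniform probability measure. We use the following terms.
\begin{itemize}
\item A \emph{line} is obtained by letting one coordinate vary and fixing the others. Two points are \emph{disjoint} if they differ in every coordinate.
\item A function $f\ge0$ is \emph{stochastic} if its mean on every line is $1$. In particular $f\le q$. If $M$ is the graph of an $n$-quasigroup, then $f_M=q\one_M$ is stochastic.
\item Let $\pi_0,\ldots,\pi_n:[q]\to\Sigma$ be independent uniformly random bijections. The points $X^j=(\pi_0(j),\ldots,\pi_n(j))$, $j\in[q]$, form a random \emph{diagonal}.
\item For $I\subseteq[q]$, the \emph{box} $B_I$ is $(\pi_0(I),\ldots,\pi_n(I))$. It determines $B_{[q]\setminus I}$.
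\end{itemize}
For a stochastic function $f$ on $\Sigma^N$ define
\[
\Lambda(f)=\E\prod_{j=1}^q f(X^j).
\]

A \emph{group code} is a set
\[
M=\{x\in\Sigma^N: w_0(x_0)+\cdots+w_n(x_n)=0\},
\]
where $G$ is an abelian group and the $w_i:\Sigma\to G$ are bijections. The group codes are exactly the graphs of isotopes of iterated abelian groups. We call $M$ \emph{admissible} if $N\sum_{g\in G}g=0$. The \emph{distance} from $f$ to $M$ is
\[
d(f,M)=\E\big[f\,(1-\one_M)\big].
\]
It vanishes only for $f=f_M$. If $f$ comes from a quasigroup, it is the proportion of cells in which the two value tables differ.

The first lemma collects standard facts.

\begin{lemma}\label{l:dict}
{\rm(i)} If $M$ is the graph of $Q$, then $T(Q)=q!^{\,n}q^{-q}\Lambda(f_M)$.

{\rm(ii)} No diagonal has exactly one point outside an admissible group code. No diagonal is contained in an inadmissible one.

{\rm(iii)} An admissible group code exists if and only if $n$ is odd or $q\not\equiv2\pmod4$.
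\end{lemma}

\begin{proof}
(i) There are $q!^N$ tuples $(\pi_0,\ldots,\pi_n)$, and each transversal arises from $q!$ of them.

(ii) The sum of $\sum_iw_i(x_i)$ over the points of any diagonal is $N\sum_gg$.

(iii) The sum of the elements of $G$ has order $2$ if the Sylow $2$-subgroup is nontrivial and cyclic, and is zero otherwise \cite{Paige}.
\end{proof}

We now state the main theorem. Its short proof relies on Theorem~\ref{t:L} of the next section.

\begin{theorem}\label{t:q}
Let $n\ge200$, $q\ge4$, and $T_0=q!^{\,n}/q^{q-1}$.

{\rm(a)} Every $n$-quasigroup $Q$ of order $q$ satisfies $T(Q)\le(1+\gamma)T_0$.

{\rm(b)} If $T(Q)\ge(1-\delta)T_0$ with $\delta\ge\gamma$, then $Q$ differs from an isotope of an iterated abelian group in a proportion at most $(n+1)q^{16}\delta$ of the cells.

{\rm(c)} Let $n\ge60000$, and let $n$ be odd or $q\not\equiv2\pmod4$. Then the maximum of $T(Q)$ is at least $(1-\gamma)T_0$, and every $Q$ attaining it is isotopic to an iterated abelian group.
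\end{theorem}

\begin{proof}
Parts (a) and (b) follow from Lemma~\ref{l:dict}(i) and Theorem~\ref{t:L}(a,b).

(c) The stochastic functions form a compact set; let $f$ maximize $\Lambda$ on it. By Lemma~\ref{l:dict}(iii) and Theorem~\ref{t:L}(a), we have $\Lambda(f)\ge q(1-\gamma)$. For $N\ge60000$,
\begin{equation}\label{e:N}
2N\le4^{N/48-1241}\le q^{N/48-1241}.
\end{equation}
So Theorem~\ref{t:L}(b) gives a group code $M$ with
\[
d(f,M)\le2Nq^{18-N/48}\le q^{-1223}.
\]
By Theorem~\ref{t:L}(c), $M$ is admissible and $f=f_M$. Hence $\Lambda$ attains its maximum only at group codes, and these are graphs of quasigroups.
\end{proof}

\begin{remark}
If $q$ is squarefree, the extremal quasigroup in (c) is the iterated cyclic group, and it is unique up to isotopy. If $q=4$ and $n$ is even, it is the iterated group $\mathbb Z_2^2$. In the range of (c), no irreducible quasigroup is extremal.
\end{remark}

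\begin{remark}
Let $n\ge60000$ be even and $q\equiv2\pmod4$. Then no group code is admissible. Put $\delta=q^{-1232}/N$, which is at least $\gamma$ by \eqref{e:N}. Theorem~\ref{t:L}(b,c) shows that $T(Q)<(1-\delta)T_0$ for all $Q$. The maximum in this case remains unknown.
\end{remark}

\section{Properties of the functional $\Lambda$}\label{s:L}

This section is devoted to the following theorem.

\begin{theorem}\label{t:L}
Let $N\ge200$, $q\ge4$, and let $f$ be a stochastic function on $\Sigma^N$.

{\rm(a)} $\Lambda(f)\le q(1+\gamma)$. If $M$ is an admissible group code, then $\Lambda(f_M)\ge q(1-\gamma)$.

{\rm(b)} If $\Lambda(f)\ge q(1-\delta)$ with $\delta\ge\gamma$, then $d(f,M)\le Nq^{16}\delta$ for some group code $M$.

{\rm(c)} Let $M$ be a group code with $d(f,M)<q^{-1215}$. If $M$ is admissible and $f\ne f_M$, then $\Lambda(f)<\Lambda(f_M)$. If $M$ is inadmissible, then $\Lambda(f)<1$.
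\end{theorem}

We need four lemmas. For a function $u$ on $\Sigma^m$, let $Du(x)$ be the mean of $u$ over the points disjoint from $x$.

\begin{lemma}\label{l:D}
{\rm(i)} If $f$ is stochastic and $m\ge9$, then $Df\ge0.999$ everywhere.

{\rm(ii)} If a set $C$ has measure $\mu$, then $\langle\one_C,D\one_C\rangle\le\mu^2+\frac{4}{9q}\mu$.

{\rm(iii)} $\langle u,Du\rangle\le\|u\|_{5/3}^2$ for every real $u$.
\end{lemma}

\begin{proof}
Let $\E_i$ average over the $i$th coordinate. Then $D$ is the product of the operators $(q\E_i-\mathrm{Id})/(q-1)$. In the orthogonal decomposition $u=\sum_ku^{=k}$ by degree, it multiplies $u^{=k}$ by $(-1/(q-1))^k$.

(i) The function $f-1$ has pure degree $m$ and absolute value at most $q-1$.

(ii) On the functions with mean zero, the largest eigenvalue of $D$ is at most $(q-1)^{-2}\le4/(9q)$.

(iii) The general hypercontractivity theorem \cite[Chapter~10]{OD} states that
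\[
\sum_k\rho^k\|u^{=k}\|_2^2\le\|u\|_{s/(s-1)}^2
\quad\text{if } s>2 \text{ and } 0\le\rho\le\frac{q^{2/s-1}}{s-1}.
\]
Take $s=5/2$ and $\rho=1/(q-1)$.
\end{proof}

The next inequality and its semigroup proof are due to Carlen, Lieb and Loss \cite{CLL} for one-element sets, and to Barthe, Cordero-Erausquin, Ledoux and Maurey \cite{BCLM} in general.

\begin{lemma}\label{l:BL}
Let $K_1,\ldots,K_l\subseteq[q]$ be pairwise disjoint, and let $h_t\ge0$ be a function of $B_{K_t}$. Then $\E\prod_th_t\le\prod_t\|h_t\|_2$.
\end{lemma}

\begin{proof}
We may assume $h_t>0$. Put $\mathcal Lu=\sum_\tau(u\circ\tau-u)$, where $\tau$ runs over the transpositions of two arguments in one of $\pi_0,\ldots,\pi_n$. Transposing two values instead gives the same operator. Hence $\mathcal L$ maps functions of $B_{K_t}$ to functions of $B_{K_t}$.

Let $u_t=e^{s\mathcal L}(h_t^2)$ and $P=\prod_tu_t^{1/2}$. For a given $\tau$, at most two of the ratios $\rho_t=(u_t\circ\tau)/u_t$ differ from $1$. So $\frac12\sum_t(\rho_t-1)\ge\prod_t\rho_t^{1/2}-1$, and
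\[
\frac{d}{ds}\E P=\sum_\tau\E\Big[\frac P2\sum_t(\rho_t-1)\Big]\ge\sum_\tau\E[P\circ\tau-P]=0.
\]
Now compare $s=0$ with $s\to\infty$.
\end{proof}

Put $r=\lfloor\sqrt q/2\rfloor\ge1$ and $\eta=q^{-N/48}$. In the next two lemmas one of the factors is constant, which is essential.

\begin{lemma}\label{l:small}
Let $N\ge120$ and $r\le|I|\le2r$. Let $f_j$, $j\in I$, be stochastic functions, at least one of which is identically $1$. Then
\[
e=\E\Big[\prod_{j\in I}f_j(X^j)\Bigm|B_I\Big]
\quad\text{satisfies}\quad\|e-1\|_2\le\eta.
\]
\end{lemma}

\begin{proof}
Let $I=\{1,\ldots,s\}$ and $f_s=1$. For $s=1$ we have $e=1$. For $s\ge2$ we have $s^2\le q<4(s+1)^2\le s^6$.

Take independent uniform letters $Y_i^j\in\Sigma$, where $0\le i\le n$ and $j\in I$. For a tuple $\sigma=(\sigma_0,\ldots,\sigma_n)$ of permutations of $I$, put
\[
P_\sigma=\prod_{j\in I}f_j\big(Y_0^{\sigma_0(j)},\ldots,Y_n^{\sigma_n(j)}\big).
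\]
Let $\bar P$ be the mean of $P_\sigma$ over $\sigma$. Clearly $\E\bar P=1$. The letters $Y_i^1,\ldots,Y_i^s$ are distinct with probability
\[
p\ge1-\frac{s(s-1)}{2q}\ge\frac{s+1}{2s}\ge s^{-1/2}.
\]
Conditioned on this event for all $i$, the variable $\bar P$ is distributed as $e$. Therefore
\begin{equation}\label{e:var}
\|e-1\|_2^2\le s^{N/2}\big(\E\bar P^2-1\big).
\end{equation}

To estimate $\E[P_\sigma P_{\sigma'}]$, form a bipartite multigraph. Its vertices are the $s$ factors of $P_\sigma$ and the $s$ factors of $P_{\sigma'}$. Each letter is an edge joining the two factors in which it occurs. Different components give independent products.

In each component choose a root, taking a copy of $f_s$ if there is one. Remove the root factor. This costs a factor at most $q$, and nothing if the root is a copy of $f_s$. Then remove the other factors in order of distance from the root. At its turn, each factor contains a letter that occurs in no other remaining factor, and averaging over that letter replaces the factor by $1$. It follows that
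\[
\E[P_\sigma P_{\sigma'}]\le q^\kappa,
\]
where $\kappa$ is the number of components with no copy of $f_s$.

For random $\sigma$ and $\sigma'$, the multigraph is a union of $N$ independent uniformly random perfect matchings. Consider ordered $l$-tuples of the components counted by $\kappa$, with $j_1,\ldots,j_l$ vertices on each side. Put
\[
j_0=s-j_1-\cdots-j_l\ge1,\qquad m=\frac{s!}{j_0!\,j_1!\cdots j_l!}.
\]
There are at most $m^2$ choices of the vertex sets, and the matchings respect a given choice with probability $m^{-N}$. Moreover,
\[
m\ge s(s-1)\cdots(s-l+1)\ge\max(s,s^{l/2}),
\]
so $m^{2-N}\le s^{-8l}s^{18-N}$. There are at most $s^l$ choices of the sizes. Since $q^\kappa\le\sum_l\binom\kappa lq^l$, we get
\[
\E\bar P^2-1\le\sum_{l\ge1}s^{6l}\,s^l\,s^{-8l}\,s^{18-N}\le s^{18-N}.
\]
By \eqref{e:var}, $\|e-1\|_2^2\le s^{18-N/2}\le s^{-N/4}\le q^{-N/24}$.
\end{proof}

\begin{lemma}\label{l:big}
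Let $N\ge120$, $J\subseteq[q]$ and $|J|\ge q-2$. Let $f_j$, $j\in J$, be stochastic functions, at least one of which is identically $1$. If $H\ge0$ is a function of $B_{[q]\setminus J}$, then
\[
\Big|\,\E\Big[H\prod_{j\in J}f_j(X^j)\Big]-\E H\,\Big|\le\gamma\|H\|_2.
\]
\end{lemma}

\begin{proof}
We prove a more general statement by induction on $l$. Let $I_1,\ldots,I_l$ be disjoint sets of sizes between $r$ and $2r-1$, except that $|I_1|=2r$ is also allowed. Let $P$ be a product of stochastic factors $f_j(X^j)$, $j\in\bigcup_tI_t$, with $f_j=1$ for some $j\in I_1$. Let $H$ be a product of nonnegative functions of boxes $B_K$, where the sets $K$ are disjoint from each other and from all $I_t$. Let $|H|$ be the product of the $L^2$ norms of these functions. We claim that
\begin{equation}\label{e:ind}
|\E[HP]-\E H|\le\big((1+q\eta)^l-1\big)|H|.
\end{equation}

This is trivial for $l=0$. For $l\ge1$, let $P'$ be the part of $P$ that belongs to $I_2,\ldots,I_l$. Let $e$ be the function of Lemma~\ref{l:small} for $I_1$. Conditioning on $B_{I_1}$ and on the points $X^j$ with $j\notin I_1$ gives
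\[
\E[HP]=\E[HP']+\E[H(e-1)P'].
\]

In the first term, move one index from $I_1$ to $I_2$ and give it the factor $1$. By induction, this term is within $((1+q\eta)^{l-1}-1)|H|$ of $\E H$.

In the second term, replace $e-1$ by $|e-1|$ and bound one factor belonging to $I_2$ by $q$. Now apply the induction hypothesis with $H|e-1|$ in place of $H$. By Lemmas~\ref{l:BL} and~\ref{l:small}, $\E[H|e-1|]\le\eta|H|$. So the absolute value of the second term is at most $q\eta(1+q\eta)^{l-1}|H|$.

If $l=1$, then $P'=1$ and both estimates are immediate. Adding the two estimates proves \eqref{e:ind}.

Finally, $|J|\ge r$, so $J$ has a partition into $l\le q$ sets of sizes between $r$ and $2r-1$. As $q^2\eta\le1/2$, we have $(1+q\eta)^l-1\le2q^2\eta=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:L}]
Note that $\gamma\le1/8$.

\medskip
(a) By Lemma~\ref{l:big} with $J=[q]$ and $H=1$,
\begin{equation}\label{e:near}
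\Big|\,\E\prod_{j<q}f(X^j)-1\Big|\le\gamma.
\end{equation}
The upper bound follows from $f(X^q)\le q$. If $M$ is admissible, then Lemma~\ref{l:dict}(ii) gives $\Lambda(f_M)=q\,\E\prod_{j<q}f_M(X^j)$, and the lower bound follows.

\medskip
(b) Since $d(f,M)\le1$ always, we may assume $\delta<q^{-16}/N$. By \eqref{e:near} and symmetry, for every $k\in[q]$,
\begin{equation}\label{e:def}
\E\Big[(q-f(X^k))\prod_{j\ne k}f(X^j)\Big]\le2q\delta.
\end{equation}

\smallskip
1) \emph{An exchange inequality.} Let $B=B_{\{1,2\}}$, and put
\[
W=\E\Big[\prod_{j\ge3}f(X^j)\Bigm|B\Big],\qquad
V=\E\Big[\prod_{j\ge4}f(X^j)\Bigm|B\Big].
\]
Then $W\le qV$. Apply Lemma~\ref{l:big} with $J=\{3,\ldots,q\}$ and with $H$ the indicator of the event $V<1/2$. It shows that this event has probability at most $4\gamma^2\le\delta$. Inequality \eqref{e:def} with $k=3$ reads
\[
\E[f(X^1)f(X^2)(qV-W)]\le2q\delta.
\]
If $W<1$ and $V\ge1/2$, then $qV-W\ge1$. Hence
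\begin{equation}\label{e:W}
\E\big[f(X^1)f(X^2)\one_{W<1}\big]\le2q\delta+q^2\delta.
\end{equation}

Fix $A\subseteq\{0,\ldots,n\}$, and obtain $Y^1,Y^2$ from $X^1,X^2$ by exchanging their coordinates in $A$. This changes neither $B$ nor the distribution of the pair. So \eqref{e:def} with $k=2$ gives
\[
\E[Wf(Y^1)(q-f(Y^2))]\le2q\delta.
\]
Using this on the event $W\ge1$ and \eqref{e:W} on its complement, we obtain
\begin{equation}\label{e:ex}
\E\big[f(X^1)f(X^2)f(Y^1)(q-f(Y^2))\big]\le4q^3\delta+q^4\delta\le2q^4\delta.
\end{equation}

\smallskip
2) \emph{The function $f$ is nearly two-valued.} Take $A=\varnothing$ in \eqref{e:ex}. By Lemma~\ref{l:D}(i), $D(f^2)\ge(Df)^2\ge1/2$. Therefore $\E[f(q-f)]\le4q^4\delta$.

Let $S=\{x:f(x)>q/2\}$. This set meets each line at most once. Since $|f-q\one_S|\le2f(q-f)/q$,
\begin{equation}\label{e:xi}
\|f-q\one_S\|_1\le\xi:=8q^3\delta.
\end{equation}
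On a line that misses $S$, the mean of $|f-q\one_S|$ is $1$. Thus at most a proportion $\xi$ of the lines in each direction miss $S$.

\smallskip
3) \emph{The set $S$ is nearly $\{0,i\}$-reducible.} Fix $i\ge1$. Write a point as $(b,a,z)$, where $b=x_0$, $a=x_i$ and $z\in\Sigma^{n-1}$. Call $z$ \emph{full} if $\{(b,a):(b,a,z)\in S\}$ is the graph $b=\varphi_z(a)$ of a bijection. The $z$ that are not full have measure at most $q\xi$.

Let $(z,z')$ be a uniformly random disjoint pair. Say that it is a \emph{conflict} if $z$ and $z'$ are full and the maps $\varphi_z,\varphi_{z'}$ are different but agree at some point. For a conflict, choose $a,a'$ with
\[
b:=\varphi_z(a)\ne\varphi_{z'}(a),\qquad b':=\varphi_z(a')=\varphi_{z'}(a').
\]
Then $a\ne a'$ and $b\ne b'$. The points $(b,a,z)$, $(b',a',z')$ and $(b',a',z)$ lie in $S$, while $(b,a,z')$ does not. With $A=\{0,i\}$, the integrand of \eqref{e:ex} is at least $(q/2)^4$ on this configuration. The four letters $a,a',b,b'$ occur with probability at least $q^{-4}$. Hence a conflict has probability at most $32q^4\delta=4q\xi$.

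Divide the full $z$ into classes according to $\varphi_z$. Call a class \emph{small} if its measure is at most $0.52/q$, and \emph{large} otherwise. Let $U$ be the union of the small classes, and let $\mu$ be its measure. Fix $a\in\Sigma$, and let $\theta$ be the probability that $z\in U$, $z'$ is full, and $\varphi_z(a)=\varphi_{z'}(a)$. Such a pair is a conflict or lies within one small class. By Lemma~\ref{l:D}(ii),
\[
\theta\le4q\xi+\Big(0.52+\frac49\Big)\frac\mu q.
\]

For a lower bound, note that each $f(b,a,\cdot)$ is stochastic. By Lemma~\ref{l:D}(i),
\[
\E\big[\one_U(z)\,f(\varphi_z(a),a,z')\big]\ge0.999\,\mu.
\]
For every $b$ we have
\[
f(b,a,z')\le q\,\one[z'\text{ is full and }\varphi_{z'}(a)=b]+\zeta(z'),
\]
where
\[
\zeta(z')=q\,\one[z'\text{ is not full}]+\sum_{c\in\Sigma}|f-q\one_S|(c,a,z').
\]
By \eqref{e:xi}, $\E\zeta\le2q^2\xi$. Thus $\theta\ge0.999\mu/q-2q\xi$. Comparing the two bounds gives $\mu\le180q^2\xi$.

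Call $z$, and the corresponding plane in the coordinates $0$ and $i$, \emph{regular} if $z$ belongs to a large class. The irregular planes have proportion at most
\[
180q^2\xi+q\xi\le\beta:=q^{11}\delta.
\]

For all $a$ and $b$, \eqref{e:xi} shows that $\{z:(b,a,z)\in S\}$ has measure at most $(1+q^2\xi)/q<1.04/q$. So the bijections of two different large classes agree nowhere, and there are at most $q$ large classes. There are exactly $q$, because $q-1$ of them would have total measure at most $1-1/q+q^2\xi<1-\beta$.

Let $R_i$ be the set of these $q$ bijections. For all $a$ and $b$, exactly one $\varphi\in R_i$ has $\varphi(a)=b$. Therefore
\[
\tau_i(a,a'):\ \varphi(a)\mapsto\varphi(a')\qquad(\varphi\in R_i)
\]
is a well-defined permutation of $\Sigma$. It has the following property.
\begin{itemize}
\item[$(*)$] Suppose a point of $S$ has $x_i=a$ and lies in a regular plane in the coordinates $0$ and $i$. Replacing $x_i$ by $a'$ and $x_0$ by $\tau_i(a,a')x_0$ gives a point of $S$.
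\end{itemize}

\smallskip
4) \emph{Recovering the group.} This step combines the classical argument for generalized associativity \cite{Bel} with self-correction in the manner of \cite{BLR}.

First we show that $\tau_i(a,a')$ and $\tau_j(b,b')$ commute for $i\ne j$. Fix $c\in\Sigma$, set $(x_0,x_i,x_j)=(c,a,b)$, and choose the other coordinates at random. By \eqref{e:xi}, the point lies in $S$ with probability at least $(1-q^3\xi)/q\ge1/(2q)$. Consider four planes with the same other coordinates: those in the coordinates $0,i$ with $x_j\in\{b,b'\}$, and those in the coordinates $0,j$ with $x_i\in\{a,a'\}$. One of them is irregular with probability at most $4q\beta<1/(2q)$.

So for some choice the point is in $S$ and all four planes are regular. Applying $(*)$ in the two possible orders gives two points of $S$ on the same line in direction $0$. They coincide, which proves
\[
\tau_i(a,a')\tau_j(b,b')c=\tau_j(b,b')\tau_i(a,a')c.
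\]

Next take independent uniform $o,x\in\Sigma^n$, and pass from $o$ to $x$ by changing the coordinates $1,\ldots,n$ in turn. The plane used at step $i$ has $z=(x_1,\ldots,x_{i-1},o_{i+1},\ldots,o_n)$, which is uniform. So we can fix $o$ such that all $n$ planes are regular for a proportion at least $1-n\beta>0$ of the points $x$. In particular, $(c,o)\in S$ for some $c$. By $(*)$, for all these $x$,
\begin{equation}\label{e:Q}
\big(\tau_n(o_n,x_n)\cdots\tau_1(o_1,x_1)c,\ x\big)\in S.
\end{equation}

Each set $G_i=\{\tau_i(o_i,a):a\in\Sigma\}$ is sharply transitive on $\Sigma$. A permutation that commutes with all of $G_i$ is determined by the image of one element. So the centralizer of $G_i$ has at most $q$ elements, and it equals $G_j$ for every $j\ne i$. Since $n\ge3$, all the $G_i$ coincide. They form a single abelian group $G$ acting regularly on $\Sigma$.

As $x$ runs over all of $\Sigma^n$, the points on the left of \eqref{e:Q} therefore form a group code $M$. By \eqref{e:xi},
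\[
d(f,M)=1-\E[f\one_M]\le n\beta+\xi\le Nq^{16}\delta.
\]

\medskip
(c) We first show that for all disjoint points $x$ and $x'$,
\begin{equation}\label{e:pt}
\E\Big[\prod_{j\ge3}f(X^j)\Bigm|X^1=x,\ X^2=x'\Big]\le2q^{240}.
\end{equation}
Fix all but $120$ of the bijections $\pi_i$, consistently with $x$ and $x'$. Each $f(X^j)$ becomes a stochastic function of the remaining $120$ coordinates. By Lemma~\ref{l:big}, used with $120$ coordinates and with $f_1=f_2=1$, the unconditional mean of their product over $j\ge3$ is at most $2$. In these coordinates, the condition on $X^1$ and $X^2$ has probability at least $q^{-240}$. This proves \eqref{e:pt}.

Put $u=f(1-\one_M)$ and $\eps=\E u=d(f,M)$. If $M$ is inadmissible, then every diagonal has a point outside $M$. By \eqref{e:pt},
\[
\Lambda(f)\le q\cdot2q^{240}\,\E[u(X^1)f(X^2)]\le2q^{242}\eps<1.
\]

Now let $M$ be admissible and $\eps>0$. By Lemma~\ref{l:dict}(ii), every diagonal lies in $M$ or has at least two points outside $M$.

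The diagonals of the first kind contribute to $\Lambda(f)$ at most
\[
\E\Big[\frac{f(X^1)}q\prod_{j=1}^qf_M(X^j)\Big]=(1-\eps)\Lambda(f_M).
\]
To see the equality, identify each coordinate with $G$ through $w_i$. Translations by elements of $M$ preserve the distribution of the diagonal and act transitively on $M$. So, under the weight $\prod_jf_M(X^j)$, the point $X^1$ is uniform on $M$.

For the diagonals of the second kind, use \eqref{e:pt}, Lemma~\ref{l:D}(iii) and $u\le q$. They contribute at most
\[
\binom q2\,2q^{240}\langle u,Du\rangle\le q^{242}\big(q^{2/3}\eps\big)^{6/5}\le q^{243}\eps^{6/5}<\eps.
\]
Since $\Lambda(f_M)\ge q(1-\gamma)>1$, we conclude that
\[
\Lambda(f)<(1-\eps)\Lambda(f_M)+\eps<\Lambda(f_M).\qedhere
\]
\end{proof}

\section{Remark. Permanents of polystochastic matrices}\label{s:p}

An $N$-dimensional matrix of order $q$ is \emph{polystochastic} if its entries are nonnegative and sum to $1$ on every line. Its \emph{permanent} is the sum, over all sets of $q$ pairwise disjoint cells, of the product of the entries in these cells; see \cite{T15,CW}. If $F$ is polystochastic, then $qF$ is a stochastic function and
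\[
\operatorname{per}F=q!^{\,N-1}q^{-q}\Lambda(qF).
\]

For $N=2$, the largest permanent is attained exactly at the permutation matrices. In higher dimensions the polystochastic $(0,1)$-matrices correspond to quasigroups, but the polytope of polystochastic matrices has other vertices as well. The proof of Theorem~\ref{t:q}(c) was carried out for all stochastic functions, so it gives the following.

\begin{corollary}
Let $N>60000$ and $q\ge4$, and let $N$ be even or $q\not\equiv2\pmod4$. Every $N$-dimensional polystochastic matrix of order $q$ with the largest permanent is the $(0,1)$-matrix of a group code. The largest permanent lies between $(1-\gamma)\,q!^{\,N-1}/q^{q-1}$ and $(1+\gamma)\,q!^{\,N-1}/q^{q-1}$.
\end{corollary}

\end{document}
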